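\documentclass[12pt,a4paper,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Coupling before blow-up]{Coupling before blow-up: a short proof of
regularity for transition semigroups of a 3D stochastic Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flandoli and Romito proved that every Markov kernel of a 3D Navier-Stokes
equation with non degenerate additive noise is log-Lipschitz in the initial
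condition. A shorter proof is given, which also removes the logarithm. Two
regular solutions are made to meet, by a change of measure, before they can
blow up, so the probability of blow-up never has to be estimated. The
equivalence of all transition probabilities follows from the same
construction.
\end{abstract}
\maketitle

\section{Introduction}

Noise can make the law of a three-dimensional fluid depend regularly on its
initial state, even in the absence of a uniqueness theorem. This was
discovered by Da Prato \& Debussche \cite{DD}, and Flandoli \& Romito
\cite{FR08,FR07} showed that it is a property of every Markov solution. The
purpose of this note is to give a simple proof of the main theorem of
\cite{FR07}.

The equation, on the torus $\mathcal{T}=[0,L]^3$, is
\begin{equation}\label{e:NS}
\partial_t u+(u\cdot\nabla)u+\nabla p
=\nu\Delta u+\sum_{i=1}^\infty\sigma_i e_i\dot\beta_i,
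\qquad \operatorname{div}u=0 .
\end{equation}
Here the $\beta_i$ are independent Brownian motions, the $e_i$ are the
eigenfunctions of the Stokes operator $A$, with eigenvalues $\lambda_i$, and
$\sigma_i^2=\lambda_i^{-3}$ as in \cite{FR07}. The theorem in question says
that any Markov kernel of \eqref{e:NS} in $D(A)$ satisfies
\begin{equation}\label{e:old}
|P(t,x+h,\Gamma)-P(t,x,\Gamma)|
\le\frac{C_T}{t\wedge1}(1+|Ax|^6)\,|Ah|\log\frac{\e}{|Ah|}
\end{equation}
for $0<t\le T$ and $|Ah|\le1$.\footnote{In \cite{FR07} the last factor is
printed as $\log(|Ah|^{-1})$. This vanishes at $|Ah|=1$, where the estimate
cannot hold, so we use the form given in \cite{Rom}. The two forms are
equivalent on $|Ah|\le c$, for any $c<1$.} We shall prove that
\begin{equation}\label{e:new}
|P(t,x+h,\Gamma)-P(t,x,\Gamma)|
\le C\Bigl(\frac1{t\wedge1}+|Ax|^2\Bigr)|Ah|
\end{equation}
for all $t>0$ and $x,h\in D(A)$. This implies \eqref{e:old}.

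Two methods are available for estimates of this kind. The first, due to Da
Prato \& Debussche \cite{DD} and carried over to general Markov selections by
Flandoli \cite{F}, goes through an auxiliary Feynman-Kac semigroup. It already
gives bounds without a logarithm, but it is long. The second is that of
\cite{FR08,FR07}, later refined by Romito \cite{Rom}, and is the simplest we
know of. One truncates the nonlinearity, differentiates the truncated flow, and
applies the Bismut-Elworthy-Li formula on a short interval $[0,\varepsilon]$.
The error of truncation is controlled by a quantitative local existence time
and an exponential tail bound for the Stokes problem. The logarithm appears when
$\varepsilon$ is chosen to balance the two contributions.

None of these steps is needed here. The regular solution $u$ cannot blow up
while $\int_0^s|Au|^2\,dr$ stays bounded. We therefore steer the solution from
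$x+h$ towards $u$ at a speed dictated by this very integral, so that the two
meet before it reaches $1$. The construction takes two applications of
Gronwall's lemma. Since it succeeds with probability one, the only quantity to
be estimated is the cost of the steering in Girsanov's theorem. The
Chapman-Kolmogorov equation and weak-strong uniqueness then transfer the bound
to an arbitrary Markov kernel. As a by-product we recover the second result of
\cite{FR07}, the equivalence of all transition probabilities, without any
appeal to irreducibility.

The ingredients have the following origins. The passage from regular solutions
to arbitrary kernels by weak-strong uniqueness is the idea of
\cite{FR08,FR07}, and $\int|Au|^2$ is the quantity in the Feynman-Kac weight of
\cite{DD}. Coupling by change of measure is due to Arnaudon, Thalmaier \& Wang
\cite{ATW06}. Wang \& Xu \cite{WX} applied it, at a deterministic speed, to
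globally well posed hyperdissipative Navier-Stokes equations. Controls that
finish their work before an exit time were used for diffusions on manifolds by
Thalmaier \& Wang \cite{TW}; see also \cite{ATW14}. Hairer \& Mattingly
\cite{HM} used Girsanov shifts to prove the strong Feller property for
equations that may blow up, with the probability that the shift fails as an
error term. What we add is the explicit coupling of Proposition
\ref{p:coupling}, and the observation that Lemma \ref{l:stop} is enough to
exploit it, although no strong Markov property is assumed.

\section{Preliminaries}

\subsection{Notations}
Let $\mathcal{D}^\infty$ be the space of smooth periodic divergence free
fields with zero mean, and let $H$, $V$, $D(A)$ be its closures in $L^2$,
$H^1$, $H^2$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm
and the scalar product of $H$. The operator $A=-\Delta$ has an orthonormal
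eigenbasis $(e_i)$, with $\lambda_i\asymp i^{2/3}$, and the norms of $V$ and
$D(A)$ are $\|v\|_V=|A^{1/2}v|$ and $|Av|$. Let $B(u,v)$ be the divergence free
projection of $(u\cdot\nabla)v$. H\"older's inequality and the embeddings
$H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{e:B}
|A^{1/2}B(u,v)|\le C_0|Au|\,|Av| .
\end{equation}
We set $b=C_0^2/\nu$. Constants denoted by $C$ depend only on $\nu$ and $L$.

Let $W=\sum_i\beta_ie_i$ be a cylindrical Wiener process on a stochastic basis
with filtration $(\F_s)$ and probability $\Pb$, satisfying the usual
conditions. Then $w=A^{-3/2}W$ is a Wiener process in $H$, and \eqref{e:NS}
with initial condition $x$ reads
\begin{equation}\label{e:abs}
u(s)+\int_0^s\bigl(\nu Au+B(u,u)\bigr)\,dr=x+w(s).
\end{equation}

\subsection{Definitions and known results}
The three lemmas of this section are standard. To keep the note
self-contained, they are proved in the appendix.

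\begin{lemma}\label{l:stokes}
The solution of $dz+\nu Az\,ds=dw$, $z(0)=0$, has continuous paths in $D(A)$,
and $\Theta=\sup_{s\le1}|Az(s)|$ satisfies $\E\,\Theta^4<\infty$.
\end{lemma}

\begin{lemma}\label{l:det}
Let $F:[0,T]\times D(A)\to V$ be continuous, and Lipschitz in the second
variable on bounded sets, uniformly in time. For $v_0\in D(A)$, the problem
$v'+\nu Av=F(s,v)$, $v(0)=v_0$, has a unique maximal solution continuous in
$D(A)$. It is defined on all of $[0,T]$ unless $|Av|$ is unbounded, and
\begin{equation}\label{e:energy}
|Av(s)|^2+\nu\int_0^s|A^{3/2}v|^2\,dr
\le|Av_0|^2+\frac1\nu\int_0^s|A^{1/2}F(r,v)|^2\,dr .
\end{equation}
\end{lemma}

By \eqref{e:B}, Lemma \ref{l:det} applies path by path to $v=u-z$, with
$F(s,v)=-B(v+z(s),v+z(s))$. Hence for $x\in D(A)$ equation \eqref{e:abs} has a
unique maximal solution $u\in C([0,\zeta);D(A))$, where $\zeta>0$, and $|Au|$ is
unbounded on $[0,\zeta)$ if $\zeta<\infty$. We call it the \emph{regular
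solution}, and write $u^x,\zeta^x$ when the initial condition matters. Being
obtained by Picard iteration, it is adapted and is a measurable function of
$(x,w)$. In particular its law does not depend on the stochastic basis.

Weak solutions are understood in the sense of \cite{FR08}. Let $\xi$ be the
canonical process on $C([0,\infty);D(A)')$, let $(\mathcal{B}_t)$ be its
filtration, and put $\sigma^2=\sum_i\sigma_i^2$. We list the properties that
we need.

\begin{definition}\label{d:mp}
A \emph{martingale solution} starting at $x$ is a probability $P_x$ on
$C([0,\infty);D(A)')$ under which:
\begin{enumerate}
\item[{[MP1]}] $\xi\in L^\infty_{\rm loc}([0,\infty);H)\cap
L^2_{\rm loc}([0,\infty);V)$ almost surely;
\item[{[MP2]}] for each $\phi\in\mathcal{D}^\infty$,
\[
M^\phi_t=\langle\xi_t-\xi_0,\phi\rangle
+\int_0^t\bigl(\nu\langle\xi_s,A\phi\rangle
-\langle B(\xi_s,\phi),\xi_s\rangle\bigr)\,ds
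\]
is a continuous square integrable martingale with quadratic variation
$t|A^{-3/2}\phi|^2$;
\item[{[MP3]}] $\xi_0=x$ almost surely;
\item[{[E]}] $\mathcal{E}_t=|\xi_t|^2+2\nu\int_0^t\|\xi_s\|_V^2\,ds-\sigma^2t$
is integrable, and $\E[\mathcal{E}_t\,|\,\mathcal{B}_s]\le\mathcal{E}_s$ for
almost every $s$, including $s=0$, and all $t\ge s$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{Markov kernel} of \eqref{e:NS} in $D(A)$ is a measurable family of
Borel probabilities $P(t,x,\cdot)$ on $D(A)$, $t\ge0$, $x\in D(A)$, with two
properties. The operators $P_t\varphi(x)=\int\varphi(y)P(t,x,dy)$ satisfy the
Chapman-Kolmogorov equation $P_{t+s}=P_tP_s$, and for each $x$ the measures
$P(t,x,\cdot)$ are the marginals of a martingale solution starting at $x$.
\end{definition}

For the existence of Markov kernels see \cite{DD,DO,FR08}.

\begin{lemma}[weak-strong uniqueness]\label{l:ws}
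For every Markov kernel, every $t\ge0$ and $x\in D(A)$, and every Borel function
$\varphi:D(A)\to[0,1]$,
\begin{equation}\label{e:dom}
\E\bigl[\varphi(u^x(t))\,\one_{\{t<\zeta^x\}}\bigr]\le P_t\varphi(x).
\end{equation}
\end{lemma}

\begin{remark}\label{r:energy}
The energy inequality [E] is part of the definition in \cite{FR08}. It is not
repeated when that definition is recalled in \cite{FR07}, but the proof there
depends on it, through a weak-strong uniqueness lemma quoted from \cite{FR08}.
We use [E] for the same purpose and for no other: Sections \ref{s:lip} and
\ref{s:equiv} apply to \emph{any} transition probabilities satisfying the
Chapman-Kolmogorov equation and \eqref{e:dom}. Now \eqref{e:dom} follows from
the quoted lemma by letting the cut-off level tend to infinity. So, whichever
notion of weak solution is preferred, our proof covers every kernel covered by
the proof in \cite{FR07}. We make no claim of weak-strong uniqueness under
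[MP1]--[MP3] alone.
\end{remark}

\section{The Lipschitz estimate}\label{s:lip}

\begin{theorem}\label{t:main}
There is a constant $C=C(\nu,L)$ such that every Markov kernel of
\eqref{e:NS} in $D(A)$ satisfies
\[
|P(t,x+h,\Gamma)-P(t,x,\Gamma)|
\le C\Bigl(\frac1{t\wedge1}+|Ax|^2\Bigr)|Ah|
\]
for all $t>0$, all $x,h\in D(A)$ and all Borel sets $\Gamma\subset D(A)$.
\end{theorem}

We first derive the theorem from the two statements below, and then prove them
in Sections \ref{ss:stop} and \ref{ss:coupling}. In both, $t>0$ and $u$ is the
regular solution starting at $x\in D(A)$, with lifetime $\zeta$.

\begin{lemma}\label{l:stop}
If $\rho\le t$ is a stopping time with finitely many values and
$\varphi:D(A)\to[0,1]$ is Borel, then
\[
\E\bigl[(P_{t-\rho}\varphi)(u(\rho))\,\one_{\{\rho<\zeta\}}\bigr]
\le P_t\varphi(x).
\]
\end{lemma}

\begin{proposition}\label{p:coupling}
Let $|Ah|\le\eta:=\frac12\e^{-4b}$. There are a stopping time $\tau\le t$, with
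$\tau<\zeta$ almost surely, and a progressively measurable $H$-valued process
$g$, vanishing after $\tau$, with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, equation \eqref{e:abs} with $x+h$ in place of $x$ and
$w+\int_0^\cdot A^{-3/2}g\,dr$ in place of $w$ has a solution in
$C([0,\zeta);D(A))$ that coincides with $u$ on $[\tau,\zeta)$.
\item[(ii)] $\displaystyle\Bigl(\E\int_0^t|g|^2\,ds\Bigr)^{1/2}
\le C\Bigl(\frac1{t\wedge1}+|Ax|^2\Bigr)|Ah|$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $|Ah|>\eta$, the estimate is trivial with $C=1/\eta$. Otherwise take $\tau$
and $g$ from Proposition \ref{p:coupling}, and let $\varphi=\one_\Gamma$. We
round $\tau$ up to a grid and stop $g$ when its cost reaches $n$:
\[
\tau_n=\frac tn\Bigl\lceil\frac{n\tau}t\Bigr\rceil\le t,
\qquad
g_n(s)=g(s)\,\one_{\{\int_0^s|g|^2dr\le n\}} .
\]
Set
\[
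G_n=\Bigl\{\tau_n<\zeta,\ \int_0^t|g|^2\,ds\le n\Bigr\},
\qquad
X_n=(P_{t-\tau_n}\varphi)(u(\tau_n))\,\one_{G_n}\in[0,1].
\]
Since $\tau_n\to\tau<\zeta$ and $\int_0^t|g|^2\,ds<\infty$, we have
$\Pb(G_n)\to1$. Lemma \ref{l:stop}, applied to $1-\varphi$, gives
$\Pb(G_n)-\E X_n\le1-P_t\varphi(x)$, that is,
\begin{equation}\label{e:upper}
P_t\varphi(x)\le\E X_n+\Pb(G_n^c).
\end{equation}

As $\int_0^t|g_n|^2\,ds\le n$, Girsanov's theorem shows that
$W+\int_0^\cdot g_n\,dr$ is a cylindrical $(\F_s)$-Wiener process under the
probability $\Q_n\sim\Pb$ given by
\[
\frac{d\Q_n}{d\Pb}
=\exp\Bigl(-\int_0^t\langle g_n,dW\rangle-\frac12\int_0^t|g_n|^2\,ds\Bigr).
\]
Consider the regular solution starting at $x+h$ and driven by this Wiener
process. On $G_n$ we have $g_n=g$, so by (i) and uniqueness this solution is
alive at time $\tau_n$ and equals $u(\tau_n)$ at that time. Lemma
\ref{l:stop}, applied to it under $\Q_n$, gives
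\begin{equation}\label{e:lower}
\E^{\Q_n}X_n\le P_t\varphi(x+h).
\end{equation}

Finally, by Pinsker's inequality,
\[
\E X_n-\E^{\Q_n}X_n
\le\Bigl(\frac12\,\E\log\frac{d\Pb}{d\Q_n}\Bigr)^{1/2}
=\frac12\Bigl(\E\int_0^t|g_n|^2\,ds\Bigr)^{1/2}.
\]
We combine this with \eqref{e:upper} and \eqref{e:lower} and let $n\to\infty$,
to get
\[
P(t,x,\Gamma)-P(t,x+h,\Gamma)\le\frac12\Bigl(\E\int_0^t|g|^2\,ds\Bigr)^{1/2}.
\]
Replacing $\Gamma$ by its complement changes the sign of the left-hand side,
and (ii) concludes the proof.
\end{proof}

\subsection{Stopping the regular solution}\label{ss:stop}

\begin{proof}[Proof of Lemma \ref{l:stop}]
Let $N_s=(P_{t-s}\varphi)(u(s))\one_{\{s<\zeta\}}$, and let $r\le s\le t$. On
$\{r<\zeta\}$, by uniqueness, $u(r+\cdot)$ is the regular solution starting at
$u(r)$ and driven by $w(r+\cdot)-w(r)$, which is independent of $\F_r$. Hence
\eqref{e:dom} and the Chapman-Kolmogorov equation give
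\[
\E[N_s\,|\,\F_r]
\le\bigl(P_{s-r}P_{t-s}\varphi\bigr)(u(r))\,\one_{\{r<\zeta\}}=N_r .
\]
Thus $N$ is a supermartingale, and $\E N_\rho\le N_0=P_t\varphi(x)$ by discrete
optional stopping.
\end{proof}

\subsection{Coupling before blow-up}\label{ss:coupling}

\begin{proof}[Proof of Proposition \ref{p:coupling}]
\underline{\emph{Step 1}} (the clock). Put $T=t\wedge1$ and
\[
\theta(s)=1-\int_0^s\Bigl(\frac1T+|Au|^2\Bigr)\,dr,\qquad s<\zeta .
\]
As long as $\theta(s)\ge0$ we have $s\le T$ and $\int_0^s|Au|^2\,dr\le1$. For
such $s$, inequality \eqref{e:energy} for $u-z$ and \eqref{e:B} give
\[
|Au(s)|^2\le2|Ax|^2+2\Theta^2+2b\int_0^s|Au|^2\,|Au|^2\,dr ,
\]
and so, by Gronwall's lemma,
\begin{equation}\label{e:ubound}
|Au(s)|^2\le2\e^{2b}\bigl(|Ax|^2+\Theta^2\bigr).
\end{equation}
Therefore $u$ cannot blow up before $\theta$ vanishes. The unique zero $\tau$ of
$\theta$ is then a stopping time with $\tau<\zeta$ and $\tau\le T$.

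\smallskip
\noindent\underline{\emph{Step 2}} (the displacement). On $[0,\tau]$ solve, path
by path,
\begin{equation}\label{e:Y}
Y'+\nu AY+B(u,Y)+B(Y,u)+\theta B(Y,Y)=0,\qquad Y(0)=h .
\end{equation}
Lemma \ref{l:det} applies, and $Y$ is adapted because $u$ and $\theta$ are. As
long as $|AY|\le1$, by \eqref{e:B} the sum $f$ of the last three terms of
\eqref{e:Y} satisfies
\[
\frac1\nu|A^{1/2}f|^2\le b\,(2|Au|+1)^2|AY|^2\le8b\,|\theta'|\,|AY|^2 .
\]
Since $\int_0^\tau|\theta'|\,dr=1$, inequality \eqref{e:energy} and Gronwall's
lemma give
\begin{equation}\label{e:Ybound}
|AY(s)|^2+\nu\int_0^s|A^{3/2}Y|^2\,dr\le\e^{8b}|Ah|^2\le\frac14 .
\end{equation}
So $|AY|$ never reaches $1$. Consequently $Y$ exists, and satisfies
\eqref{e:Ybound}, on the whole of $[0,\tau]$.

\smallskip
\noindent\underline{\emph{Step 3}} (the coupling). Define
\[
\tilde u=u+\theta Y,\qquad g=\theta'A^{3/2}Y\qquad\text{on }[0,\tau],
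\]
and $\tilde u=u$, $g=0$ afterwards. Then $\tilde u(0)=x+h$, and $\tilde u$ is
continuous in $D(A)$ because $\theta(\tau)=0$. Multiplying \eqref{e:Y} by
$\theta$ and using the bilinearity of $B$, we find on $[0,\tau]$
\[
(\theta Y)'+\nu A(\theta Y)+B(\tilde u,\tilde u)-B(u,u)=\theta'Y=A^{-3/2}g .
\]
Integrating this and adding \eqref{e:abs} proves (i). By \eqref{e:ubound} and
\eqref{e:Ybound},
\[
\int_0^t|g|^2\,ds
\le\frac{\e^{8b}}\nu
\Bigl(\frac1T+2\e^{2b}\bigl(|Ax|^2+\Theta^2\bigr)\Bigr)^2|Ah|^2 ,
\]
and (ii) follows from $\E\,\Theta^4<\infty$ and $T\le1$.
\end{proof}

\section{Equivalence of the transition probabilities}\label{s:equiv}

The proof of Theorem \ref{t:main} also contains information on null sets. In
the first step below it takes the place of irreducibility. The second step is
the argument of \cite{FR07}.

\begin{theorem}
Let $P^{(1)}$ and $P^{(2)}$ be Markov kernels of \eqref{e:NS} in $D(A)$. Then
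$P^{(1)}(t,x,\cdot)\sim P^{(2)}(t',x',\cdot)$ for all $t,t'>0$ and
$x,x'\in D(A)$.
\end{theorem}

\begin{proof}
\underline{\emph{Step 1}} (one kernel). Suppose that $P(t,x+h,\Gamma)=0$ and
$|Ah|\le\eta$. By \eqref{e:lower} and $\Q_n\sim\Pb$ we have $X_n=0$ almost
surely, so \eqref{e:upper} gives $P(t,x,\Gamma)=0$. Since $\eta$ does not depend
on $x$, if $P(t,\cdot,\Gamma)$ vanishes at one point then it vanishes everywhere.
In that case the Chapman-Kolmogorov equation shows that $P(s,\cdot,\Gamma)$
vanishes everywhere when $s>t$, and somewhere, hence everywhere, when $0<s<t$.

\smallskip
\noindent\underline{\emph{Step 2}} (two kernels). Suppose that
$P^{(2)}(t',x',\Gamma)=0$. By Step 1 and \eqref{e:dom},
$\Pb(u^y(s)\in\Gamma,\ s<\zeta^y)=0$ for all $s>0$ and $y\in D(A)$. Then
\eqref{e:dom}, for $P^{(1)}$ and the complement of $\Gamma$, gives
$P^{(1)}(s,y,\Gamma)\le\Pb(\zeta^y\le s)$. Therefore
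\[
\E\bigl[P^{(1)}(t,u^x(s),\Gamma)\one_{\{s<\zeta^x\}}\bigr]
\le P^{(1)}(t+s,x,\Gamma)
\le\int\Pb(\zeta^y\le s)\,P^{(1)}(t,x,dy).
\]
As $s\to0$, the left-hand side tends to $P^{(1)}(t,x,\Gamma)$ by Theorem
\ref{t:main}, and the right-hand side tends to $0$. Hence
$P^{(1)}(t,x,\Gamma)=0$. The roles of the two kernels can be exchanged.
\end{proof}

\section{Conclusion and remarks}

The argument never looks at a weak solution after the first blow-up time. The
two regular solutions have already met by then, and the Chapman-Kolmogorov
equation forces a given kernel to continue them in the same way. For the same
reason, the argument does not decide whether two different kernels coincide.

The noise enters in two places. It is smooth enough for $z$ to be continuous in
$D(A)$, and rough enough for the cost of the shift, $\int|A^{3/2}Y|^2$ up to
the factor $|\theta'|^2$, to be the dissipation term in \eqref{e:energy}. For
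this noise the order $1/t$ in \eqref{e:new} is already attained by the linear
Stokes problem: take $t=1/\lambda_i$ and $h$ a small multiple of $e_i$, and
compare the two Gaussian laws of the $i$-th mode.

\appendix
\section{Proofs of the standard lemmas}

\subsection{The Stokes problem}
\begin{proof}[Proof of Lemma \ref{l:stokes}]
The coordinates of $z$ are independent Ornstein-Uhlenbeck processes, so
\[
\E|Az(s)-Az(r)|^2
\le\frac1\nu\sum_i\lambda_i^{-2}\bigl(1-\e^{-\nu\lambda_i|s-r|}\bigr)
\le C|s-r|^{1/4}\sum_i\lambda_i^{-7/4}.
\]
The last series converges because $\lambda_i\asymp i^{2/3}$. As $z$ is
Gaussian, $\E|Az(s)-Az(r)|^{2p}\le C_p|s-r|^{p/4}$ for all $p\ge1$.
Kolmogorov's criterion gives the continuity, and all moments of $\Theta$.
\end{proof}

\subsection{The deterministic equation}
\begin{proof}[Proof of Lemma \ref{l:det}]
Suppose first that $F=f(s)$ does not depend on $v$. The coordinates of $v$ solve
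$v_i'+\nu\lambda_iv_i=f_i$, whence
$(v_i^2)'+\nu\lambda_iv_i^2\le f_i^2/(\nu\lambda_i)$. Multiplying by
$\lambda_i^2$, integrating and summing gives \eqref{e:energy}. The same bound
for the tails of the series shows that $v$ is continuous in $D(A)$.

For general $F$, this linear estimate shows that the map sending $\bar v$ to the
solution with $f=F(\cdot,\bar v)$ is a contraction of the ball of radius
$|Av_0|+1$ in $C([0,\delta];D(A))$. Here $\delta>0$ depends only on $F$ and on a
bound for $|Av_0|$, and can be chosen uniformly in the starting time. Existence,
uniqueness and the continuation criterion follow.
\end{proof}

\subsection{Weak-strong uniqueness}
The following is Serrin's classical argument, in the stopped form used in
\cite{FR08}.

\begin{proof}[Proof of Lemma \ref{l:ws}]
Let $P_x$ be a martingale solution with marginals $P(t,x,\cdot)$. By [MP2] and
L\'evy's theorem, the processes $\beta_i=M^{e_i}/\sigma_i$ are independent
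Brownian motions under $P_x$. Let $u$ be the regular solution starting at $x$
that they drive. It is enough to show that $\xi_t=u(t)$ almost surely on
$\{t<\zeta\}$.

For $R>|Ax|$ let $\rho_R$ be the first time at which $|Au|=R$, and let
$\rho=t\wedge\rho_R<\zeta$. Approximate $\rho$ strictly from above by stopping
times with finitely many values, none of them exceptional for [E]. Optional
stopping, Fatou's lemma and the lower semicontinuity of $s\mapsto|\xi_s|$ give
\begin{equation}\label{e:stopped}
\E|\xi_\rho|^2+2\nu\,\E\int_0^\rho\|\xi\|_V^2\,ds\le|x|^2+\sigma^2\E\rho .
\end{equation}
Next let $a$ be either $\xi$ or $u$. Apply It\^o's formula to
$\langle a,e_i\rangle\langle u,e_i\rangle$, take expectations and sum over $i$:
\begin{multline}\label{e:cross}
\E\langle a(\rho),u(\rho)\rangle
+2\nu\,\E\int_0^\rho\langle A^{1/2}a,A^{1/2}u\rangle\,ds\\
=|x|^2+\sigma^2\E\rho
-\E\int_0^\rho\bigl(\langle B(a,a),u\rangle+\langle B(u,u),a\rangle\bigr)\,ds .
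\end{multline}
The summation is justified by dominated convergence, since $|Au|\le R$ on
$[0,\rho]$, $\|B(a,a)\|_{V'}\le C\|a\|_V^2$ and \eqref{e:stopped} holds.

For $a=u$ the last integrand in \eqref{e:cross} vanishes. For $a=\xi$ it equals
$\langle B(D,D),u\rangle$, where $D=\xi-u$, and this is at most
$CR\,|D|\,\|D\|_V$ in absolute value. Add \eqref{e:stopped} to \eqref{e:cross}
for $a=u$, and subtract twice \eqref{e:cross} for $a=\xi$. This gives
\[
\E|D(\rho)|^2+2\nu\,\E\int_0^\rho\|D\|_V^2\,ds
\le CR\,\E\int_0^\rho|D|\,\|D\|_V\,ds .
\]
By Young's inequality, the locally bounded function
$m(t)=\E|D(t\wedge\rho_R)|^2$ satisfies $m(t)\le CR^2\int_0^tm(s)\,ds$, so it
vanishes. On $\{t<\zeta\}$ we have $t<\rho_R$ for all large $R$, and the claim
follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATW06} M. Arnaudon, A. Thalmaier and F.-Y. Wang, \emph{Harnack
inequality and heat kernel estimates on manifolds with curvature unbounded
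below}, Bull. Sci. Math. \textbf{130} (2006), 223--233.

\bibitem{ATW14} M. Arnaudon, A. Thalmaier and F.-Y. Wang, \emph{Equivalent
Harnack and gradient inequalities for pointwise curvature lower bound}, Bull.
Sci. Math. \textbf{138} (2014); arXiv:1209.6161.

\bibitem{DD} G. Da Prato and A. Debussche, \emph{Ergodicity for the 3D
stochastic Navier-Stokes equations}, J. Math. Pures Appl. \textbf{82} (2003),
877--947.

\bibitem{DO} A. Debussche and C. Odasso, \emph{Markov solutions for the 3D
stochastic Navier-Stokes equations with state dependent noise}, J. Evol. Equ.
\textbf{6} (2006), 305--324.

\bibitem{F} F. Flandoli, \emph{On the method of Da Prato and Debussche for the
3D stochastic Navier Stokes equations}, J. Evol. Equ. \textbf{6} (2006),
269--286.

\bibitem{FR07} F. Flandoli and M. Romito, \emph{Regularity of transition
semigroups associated to a 3D stochastic Navier-Stokes equation}, in Stochastic
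Differential Equations: Theory and Applications, World Scientific, 2007;
arXiv:math/0609317.

\bibitem{FR08} F. Flandoli and M. Romito, \emph{Markov selections for the 3D
stochastic Navier-Stokes equations}, Probab. Theory Related Fields \textbf{140}
(2008), 407--458; arXiv:math/0602612.

\bibitem{HM} M. Hairer and J. Mattingly, \emph{The strong Feller property for
singular stochastic PDEs}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{54} (2018); arXiv:1610.03415.

\bibitem{Rom} M. Romito, \emph{Critical strong Feller regularity for Markov
solutions to the Navier-Stokes equations}, J. Math. Anal. Appl. \textbf{384}
(2011); arXiv:1003.4623.

\bibitem{TW} A. Thalmaier and F.-Y. Wang, \emph{Gradient estimates for harmonic
functions on regular domains in Riemannian manifolds}, J. Funct. Anal.
\textbf{155} (1998), 109--124.

\bibitem{WX} F.-Y. Wang and L. Xu, \emph{Derivative formula and applications for
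hyperdissipative stochastic Navier-Stokes/Burgers equations}, Infin. Dimens.
Anal. Quantum Probab. Relat. Top. \textbf{15} (2012); arXiv:1009.1464.
\end{thebibliography}
\end{document}
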